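\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\@addtoreset{equation}{subsection}
\makeatother
\renewcommand{\theequation}{\thesubsection.\arabic{equation}}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{conj}[dfn]{Conjecture}

\newcommand\Qpi{\mathbb{Q}\hat{\pi}}
\newcommand\HH{\mathbb{H}}
\newcommand\G{\mathcal{G}}
\newcommand\sS{\mathsf{S}}
\newcommand\sZ{\mathsf{Z}}
\newcommand\tx{\tilde{x}}
\newcommand\ty{\tilde{y}}

\begin{document}

\title{Commuting loops in the Goldman Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldman proved that a simple loop on an oriented surface commutes with another
loop exactly when the two can be made disjoint. Chas found that this fails for
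non-simple loops. We prove that all the cancellation in the bracket of two
primitive loops takes place in a single covering space whose fundamental group
has rank two. It follows that two intersecting primitive loops, neither equal
nor mutually inverse, can commute only inside a pair of pants or a one-holed
torus. On a pair of pants we determine all such pairs. This decides when the
bracket vanishes on any oriented surface, except for loops filling a one-holed
torus, for which we obtain necessary conditions.
\end{abstract}

\section{Introduction}

The free homotopy classes of oriented loops on a connected oriented surface $S$
form a set $\hat{\pi}$, which we identify with the set of conjugacy classes of
$\pi_1(S)$. We write $|g|$ for the class of $g\in\pi_1(S)$, and call the elements
of $\hat\pi$ simply loops. Goldman \cite{Go} made the vector space $\Qpi$ into a
Lie algebra by the formula
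$$
[x,y]=\sum_{p\in x\cap y}\varepsilon(p;x,y)\,|x_py_p|.
$$
Here $x$ and $y$ are put in general position, $\varepsilon(p;x,y)=\pm1$ is the sign
of the intersection, and $x_py_p$ is the product of the two loops based at $p$.
If $x$ and $y$ are in minimal position, the sum has $i(x,y)$ terms, where $i$ is
the geometric intersection number. Some of them may cancel. Goldman showed that
they cannot all cancel if one of the loops is simple.

\begin{thm}[Goldman \cite{Go} Theorem 5.17]\label{Goldman}
If $x$ is represented by a simple closed curve, then $[x,y]=0$ if and only if
$i(x,y)=0$.
\end{thm}

This theorem tells which loops are central. The whole center of $\Qpi$ was
computed by Etingof \cite{E} for closed surfaces, by Kawazumi and Kuno \cite{KK}
for a surface of infinite genus, and by Kabiraj \cite{Ka1} and Wakuda \cite{Wa}
for surfaces of finite type. A more elementary question has remained open:
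{\it which pairs of loops commute?}

Chas \cite{C2} proved that no terms cancel at all if one of the loops is simple.
She also found non-simple loops which intersect and commute \cite{C1} \cite{C2};
an example is the pair $|aab|$, $|ab|$ on a pair of pants. Later work gets around
such examples by replacing the loops with their powers. In this way Chas and
Gadgil \cite{CG} recovered intersection numbers, Chas and Krongold \cite{CKr} and
Chas and Kabiraj \cite{CK1} characterized simple curves, and Wakuda \cite{Wa} gave
criteria for disjointness. See \cite{CK2} for a recent account. In this paper we
study the bracket of the loops themselves. {\it Throughout, $x$ and $y$ are
primitive loops, that is, non-trivial and not proper powers, and
$y\neq x^{\pm1}$.}

Let $P$ be a pair of pants, and let $\alpha,\beta,\gamma\in\pi_1(P)$ go around its
three boundary components and satisfy $\alpha\beta\gamma=1$. We put
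$$
\G:=\{\,|\alpha^m\beta|,\ |\beta^m\gamma|,\ |\gamma^m\alpha|\ ;\ m\in\mathbb{Z}\,\}
\subset\hat{\pi}(P),
$$
and denote by $\G^{-1}$ the set of the same loops with the opposite orientation.
A subsurface is called essential if it is $\pi_1$-injective. Our main result is
the following extension of Theorem \ref{Goldman}.

\begin{thm}\label{main}
Let $S$ be any connected oriented surface. Assume that no essential one-holed
torus in $S$ is filled both by $x$ and by $y$. Then $[x,y]=0$ if and only if one
of the following holds.
\begin{enumerate}
\item[{\rm (1)}] $i(x,y)=0$.
\item[{\rm (2)}] There is an essential pair of pants $P\subset S$ such that $x$ and
$y$ both belong to $\G$, or both belong to $\G^{-1}$.
\end{enumerate}
\end{thm}

The assumption is empty if $S$ has genus zero. It also holds whenever one of the
two loops cannot be homotoped into a one-holed torus. The main step in the proof
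is a theorem on cancellation, in which the bracket is not assumed to vanish and
no surface is excluded.

\begin{thm}\label{local}
Put $x$ and $y$ in minimal position, and suppose that two terms of $[x,y]$ cancel.
Then there are a covering space $\tilde{S}$ of $S$ whose fundamental group is free
of rank two, and closed lifts $\tx$ and $\ty$ each of which fills $\tilde{S}$, with
the following property. Every pair of intersection points of $x$ and $y$ whose
terms cancel lifts to a pair of intersection points of $\tx$ and $\ty$ whose terms
cancel in $[\tx,\ty]$.
\end{thm}

The point is that one covering space and one pair of lifts serve for all the
cancellations. By the number of terms of $[x,y]$ we mean the sum of the absolute
values of its coefficients.

\begin{cor}\label{fill}
\begin{enumerate}
\item[{\rm (1)}] The number of terms of $[x,y]$ is exactly $i(x,y)$, unless each of
$x$ and $y$ can be homotoped into the subsurface filled by the other.
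\item[{\rm (2)}] If $[x,y]=0$ and $i(x,y)>0$, then there is an essential subsurface
$S'\subset S$, either a pair of pants or a one-holed torus, which is filled both
by $x$ and by $y$. The bracket vanishes already in $\Qpi(S')$.
\end{enumerate}
\end{cor}

For a simple loop $x$, the assertion (1) is the theorem of Chas mentioned above.
We have not been able to remove the assumption on the torus from Theorem
\ref{main}, although we expect it to be unnecessary.

\begin{conj}\label{conjecture}
If each of $x$ and $y$ fills a one-holed torus $T$, then $[x,y]\neq0$ in $\Qpi(T)$.
\end{conj}

Our method is as follows. Two cancelling terms give two triangles in the
hyperbolic plane which are mirror images of each other. This comes from the
geometric description of the terms used in \cite{CG}, \cite{Ka2} and \cite{CK1};
in particular, Kabiraj \cite{Ka2} proved that equal terms have equal angles. We
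observe that the mirror symmetry extends to a reflection group, and so produces an
immersed pair of pants. The pairs of pants of different cancellations are then
glued together along $x$ and $y$, and an Euler characteristic inequality shows that
the rank does not grow. The gluing construction is modeled on work of Louder and
Wilton \cite{LW}. The classification on a pair of pants uses the description of
intersection points by cyclic words, due to Cohen and Lustig \cite{CL} and Chas
\cite{C1}.

\vspace{0.3cm}
The plan of the paper is the following. In \S2 we attach a pair of pants to each
cancellation. In \S3 we prove Theorem \ref{local} and Corollary \ref{fill}. In \S4
we show that a crossing at the vertex of a spine forces two commuting words to
have a very special form. In \S5 we apply this to a pair of pants and finish the
proof of Theorem \ref{main}. In \S6 we give two pieces of evidence for Conjecture
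\ref{conjecture}.

\tableofcontents

\section{Cancellation and reflections}

\subsection{Crossings}

We may replace $S$ by a compact essential subsurface which contains $x$, $y$ and a
homotopy between any two equal terms of their bracket. If $\chi(S)\geq0$, a pair
$x,y$ as above exists only on the closed torus. There all intersection points of
two straight loops have the same sign, and there is nothing to prove. So we assume
that $S$ is compact and $\chi(S)<0$. We identify the interior of $S$ with
$\HH/\Gamma$, where $\HH$ is the hyperbolic plane and $\Gamma$ is a discrete group
all of whose non-trivial elements are hyperbolic. We regard $x$ and $y$ as subsets
of $\Gamma$.

A {\it crossing} is a pair $(X,Y)\in x\times y$ whose axes intersect, considered up
to simultaneous conjugation. It has a sign $\varepsilon(X,Y)$ and a {\it term}
$|XY|$. There are $i(x,y)$ crossings, and
\begin{equation}\label{bracket}
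[x,y]=\sum_{(X,Y)}\varepsilon(X,Y)\,|XY|.
\end{equation}
We say that two crossings {\it cancel} if they have the same term and opposite
signs. In that case we can choose representatives $(X,Y)$ and $(X',Y')$ with
$XY=X'Y'$.

A primitive loop fills a compact hyperbolic surface if the preimage of its geodesic
in the universal cover is connected. Equivalently, a regular neighborhood of the
geodesic carries the whole fundamental group. On a pair of pants, every primitive
non-peripheral loop is non-simple and fills.

\subsection{The pair of pants of a cancellation}

\begin{prop}\label{pants}
Let $(X,Y)$ and $(X',Y')$ be crossings of opposite signs with $XY=X'Y'$. Write
$X'=hXh^{-1}$ and $Y'=kYk^{-1}$ with $h,k\in\Gamma$, and put
$H:=\langle X,Y,h,k\rangle$. Then $\HH/H$ is the interior of a pair of pants, and it
is filled by each of $X$ and $Y$.
\end{prop}

\begin{proof}
Let $R_2$ be the half-turn about the point $o_2$ where the axes of $X$ and $Y$ meet.
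Then $R_1:=XR_2$ and $R_3:=R_2Y$ are half-turns about points $o_1$ and $o_3$ on these
axes. The axis $L$ of $Z:=XY=R_1R_3$ runs from $o_3$ to $o_1$. The sides of the
triangle $o_1o_2o_3$ are half the translation lengths of $X$, $Y$ and $Z$, and its
orientation is determined by the sign of the crossing. Define $o_i'$ similarly for
$(X',Y')$. There is an orientation-reversing isometry $g$ with $g(o_i)=o_i'$. It
preserves the oriented line $L$, and conjugates $X$ to $X'$ and $Y$ to $Y'$.

An orientation-reversing isometry which maps a line to itself and reverses its
direction is a reflection. Hence $J:=gR_1$ and $J':=gR_3$ are reflections, and
$$
JXJ^{-1}=X'^{-1},\qquad J'YJ'^{-1}=Y'^{-1},\qquad JJ'=J^{-1}J'=Z.
$$
The isometries $J_1:=h^{-1}J$ and $J_2:=J_1X$ reverse the axis of $X$, so they are
reflections. So are $J_3:=k^{-1}J'$ and $J_4:=J_3Y$. We have
\begin{equation}\label{six}
J_1J_2J_3J_4=JJ'.
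\end{equation}
Let $\hat{H}$ be the group generated by these six reflections. Its
orientation-preserving subgroup is generated by
$$
J_1J_2=X,\quad JJ_1=h,\quad JJ'=Z,\quad J'J_3=k,\quad J_3J_4=Y,
$$
so it is $H$. Thus $\hat{H}$ is a discrete reflection group. Since $H$ is
torsion-free, the mirrors of $\hat H$ are pairwise disjoint. If a chamber has $n$
sides, then $\hat{H}$ is the free product of $n$ groups of order two. The surface
$\HH/H$ is the double of the chamber, which is a sphere with $n$ holes.

In the abelianization $(\mathbb{Z}/2)^n$ of $\hat H$, every reflection maps to a
basis vector. Our six reflections generate, so every basis vector occurs among
their images. By (\ref{six}) each occurs an even number of times. Hence $n\leq3$,
and $n=3$ because $H$ is not abelian. Finally, $X$ and $Y$ are not peripheral in $H$,
since their axes cross.
\end{proof}

\section{Covering spaces of rank two}

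In this section we merge the pairs of pants given by Proposition \ref{pants}.

\subsection{A lemma on graphs}

Let $\Omega$ be a finite connected graph. The {\it core} of a finitely generated
subgroup of $\pi_1(\Omega)$ is the union of the immersed closed paths in the
corresponding covering space.

\begin{lem}\label{graph}
Let $H_1$ and $H_2$ be subgroups of $\pi_1(\Omega)$ of rank two, with cores
$\Theta_1$ and $\Theta_2$. Let $X\in H_1\cap H_2$, $Y_1\in H_1$ and
$Y_2=tY_1t^{-1}\in H_2$. Assume that $X$ and $Y_1$ are not proper powers, that $Y_1$
is not conjugate to $X^{\pm1}$, and that for $i=1,2$ each of $X$ and $Y_i$ runs over
every edge of $\Theta_i$. Then $G:=\langle H_1,H_2,t\rangle$ is generated by two
elements.
\end{lem}

\begin{proof}
Let $C=C_x\sqcup C_y$ be the union of two subdivided circles immersed in $\Omega$ and
representing $X$ and $Y_1$. We have lifts $C\to\Theta_1$ and $C\to\Theta_2$. Their
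double mapping cylinder $K$ maps to $\Omega$, and the image of $\pi_1(K)$ is $G$. Let
$W$ be the graph obtained from $\Theta_1\sqcup\Theta_2$ by identifying the two images
of each cell of $C$. The map $K\to\Omega$ factors through $W$. Since $K\to W$ has
connected fibers, $G$ is a quotient of $\pi_1(W)$. So it suffices to prove
$\chi(W)\geq-1$.

For a vertex or an edge $\omega$ of $W$, let $C_\omega$ be the set of cells of $C$ over
$\omega$. The fiber of $K$ over an interior point of $\omega$ is a connected bipartite
graph $F_\omega$. Its vertices are the cells of $\Theta_1\sqcup\Theta_2$ over $\omega$,
and its edge set is $C_\omega$. Orient its edges from $\Theta_1$ to $\Theta_2$, and put
$$
V_\omega:=H_1(F_\omega;\mathbb{R})\subset\mathbb{R}^{C_\omega},\qquad
b_\omega:=\dim V_\omega=1-\chi(F_\omega).
$$
Let $v$ and $e$ run over the vertices and the edges of $W$. We have
$$
\sum_v\chi(F_v)-\sum_e\chi(F_e)=\chi(\Theta_1)+\chi(\Theta_2)-\chi(C)=-2,
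$$
and therefore
\begin{equation}\label{chiW}
\chi(W)=-2+\sum_vb_v-\sum_eb_e.
\end{equation}
The graph $\Theta_1$ has at most as many edges as $C_x$, and $\Theta_2$ has at most as
many as $C_y$. Hence $\sum_e\chi(F_e)\leq0$, and $V_e\neq0$ for some $e$.

Let $\eta$ be a half-edge of $W$, belonging to the edge $e$ and the vertex $v$. Since
$C\to W$ is an immersion, taking endpoints identifies $C_e$ with a subset
$C_\eta\subset C_v$, and $V_e$ with a subspace $V_\eta\subset V_v$. Each element of
$C_v$ lies in exactly two of the sets $C_\eta$. So the coordinate projections $D_\eta$
of $\mathbb{R}^{C_v}$ onto $\mathbb{R}^{C_\eta}$ add up to twice the identity. Let $E$
be the orthogonal projection onto $V_v$. Computing in an orthonormal basis of $V_v$
which extends one of $V_\eta$, we find
$$
{\rm tr}(ED_\eta)\geq\dim V_\eta,
$$
with equality only if $D_\eta V_v=V_\eta$. Summing over the half-edges at $v$ gives
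$2b_v\geq\sum_\eta\dim V_\eta$. Summing over $v$ gives $\sum_vb_v\geq\sum_eb_e$.

Suppose that equality holds. Then $D_\eta V_v=V_\eta$ for every half-edge. Among the
non-zero elements of all the spaces $V_e$, choose one, say $f$, whose support is as
small as possible. The support contains at least two edges of $C$. Follow these
edges to an end $v$ of $e$. For any other half-edge $\eta'$ at $v$, the element
$D_{\eta'}f\in V_{\eta'}$ is the restriction of $f$ to the strands which continue along
$\eta'$. By minimality it is $0$ or $f$. So all the strands in the support continue
along the same half-edge, and $f$ is carried to an element with a support of the
same size over the next edge. Repeating this, we find two different edges of $C$
from which $C$ traces the same infinite path in $\Omega$. This is impossible, since
$X$ and $Y_1$ are not proper powers, $Y_1$ is not conjugate to $X^{\pm1}$, and no
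non-trivial element of a free group is conjugate to its inverse.

Hence $\sum_vb_v>\sum_eb_e$, and the lemma follows from (\ref{chiW}).
\end{proof}

\subsection{Carriers}

For a subset $\xi\subset\Gamma$ we denote by $\Lambda(\xi)\subset\HH$ the union of the
axes of its elements.

\begin{dfn}
A carrier is a triple $(H,\tx,\ty)$, where $H\subset\Gamma$ is a free subgroup of rank
two, and $\tx\subset x$ and $\ty\subset y$ are conjugacy classes of $H$ such that
$\Lambda(\tx)$ and $\Lambda(\ty)$ are connected and meet each other. It is contained in
a carrier $(H',\tx',\ty')$ if $H\subset H'$, $\tx\subset\tx'$ and $\ty\subset\ty'$ after
a simultaneous conjugation.
\end{dfn}

The centralizer of a primitive element of $\Gamma$ is generated by that element.
Hence, for a carrier,
\begin{equation}\label{stab}
g\in\Gamma,\quad X\in\tx,\quad gXg^{-1}\in\tx\quad\Longrightarrow\quad g\in H,
\end{equation}
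and the same holds for $\ty$. In particular, a crossing of $x$ and $y$ has at most one
lift to a crossing of $\tx$ and $\ty$ on $\HH/H$.

\begin{prop}\label{join}
Any two carriers are contained in a third one.
\end{prop}

\begin{proof}
Let $(H_i,\tx_i,\ty_i)$, $i=1,2$, be carriers. After conjugating one of them we can
choose $X\in\tx_1\cap\tx_2$, $Y_1\in\ty_1$ and $Y_2=tY_1t^{-1}\in\ty_2$. We first prove
that $G:=\langle H_1,H_2,t\rangle$ is generated by two elements.

Suppose $S$ has boundary, and take a spine $\Omega\subset S$. The core $\Theta_i$ is
embedded in $\HH/H_i$. A primitive loop which misses an edge of $\Theta_i$ is an
embedded cycle, and so it is simple. But $\tx_i$ and $\ty_i$ are not simple, because
$\Lambda(\tx_i)$ and $\Lambda(\ty_i)$ are connected. So Lemma \ref{graph} applies.

Suppose $S$ is closed. The convex core $P_i$ of $\HH/H_i$ has area $2\pi$, while $S$ has
area at least $4\pi$. The images of $P_1$ and $P_2$ in $S$ overlap, since both contain
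a neighborhood of the geodesic $x$. Hence some point $o\in S$ lies in neither image.
The maps $P_i\to S\setminus\{o\}$ and the geodesics $x$ and $y$ lift all of our data to
the free group $\pi_1(S\setminus\{o\})$. The surface $P_i$ embeds as a deformation
retract in the corresponding covering space of $S\setminus\{o\}$, so the lifted loops
are still not simple. By the previous case the lifted data generate a group with
two generators. This group maps onto $G$.

A non-abelian subgroup of $\Gamma$ with two generators is free of rank two. Let $\tx$
and $\ty$ be the conjugacy classes of $X$ and $Y_1$ in $G$. It remains to show that
$\Lambda(\tx)$ and $\Lambda(\ty)$ are connected. The component $\Lambda_0$ of
$\Lambda(\tx)$ through the axis of $X$ contains $\Lambda(\tx_1)$ and $\Lambda(\tx_2)$, so
it is preserved by $H_1$ and $H_2$. The connected set $t\Lambda(\tx_1)$ is invariant
under $Y_2$, so it accumulates at both ends of the axis of $Y_2$. These ends are
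separated by a line of $\Lambda(\tx_2)$. Thus $t\Lambda(\tx_1)$ meets $\Lambda(\tx_2)$,
and $t$ preserves $\Lambda_0$ as well. Hence $\Lambda_0=\Lambda(\tx)$. The same argument,
with the roles of the two loops exchanged, applies to $\Lambda(\ty)$.
\end{proof}

\subsection{Proofs of Theorem \ref{local} and Corollary \ref{fill}}

By Proposition \ref{pants}, each pair of cancelling crossings lifts to a cancelling
pair in some carrier. It then does so in every larger carrier. There are only
finitely many such pairs, so by Proposition \ref{join} one carrier $(H,\tx,\ty)$
serves for all of them. This proves Theorem \ref{local}, with $\tilde{S}$ the covering
space corresponding to $H$.

The stabilizer of a component of $\Lambda(x)$ is the fundamental group of the
subsurface filled by $x$. The component containing $\Lambda(\tx)$ is preserved by $H$,
and $H$ contains an element of $y$. This and the symmetric statement prove Corollary
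\ref{fill} (1).

Now assume $[x,y]=0$ and $i(x,y)>0$. Every crossing is cancelled by another one, so
every crossing lifts to $(H,\tx,\ty)$. Since lifts are unique, crossings with equal
terms have lifts with equal terms. Hence $[\tx,\ty]=0$.

Put $\Lambda:=\Lambda(\tx)\cup\Lambda(\ty)$. We claim that $g\Lambda\cap\Lambda\neq\emptyset$
implies $g\in H$. If $g\Lambda(\tx)$ meets $\Lambda(\ty)$, we get a crossing
$(gXg^{-1},Y)$ with $X\in\tx$ and $Y\in\ty$. Its conjugate by some $g'\in\Gamma$ lies in
$\tx\times\ty$. By (\ref{stab}) both $g'$ and $g'g$ belong to $H$, and so does $g$. If a
line of $g\Lambda(\tx)$ meets $\Lambda(\tx)$, then either it is a line of $\Lambda(\tx)$
or it separates two limit points of $H$. In both cases it meets $\Lambda(\ty)$, because
$\Lambda(\ty)$ is connected and $H$-invariant. The remaining cases are symmetric, and
the claim follows.

Thus $\Lambda$ is a component of $\Lambda(x)\cup\Lambda(y)$, and its stabilizer is $H$.
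Take a regular neighborhood of the union of the two geodesics, and fill in the disks
bounded by its boundary curves. The result is an essential subsurface $S'$ with
$\pi_1(S')=H$. Since $H$ has rank two, $S'$ is a pair of pants or a one-holed torus.
This proves Corollary \ref{fill} (2).

\section{Cyclic words}

In this section $S$ has boundary, and we fix a spine with one vertex. Its oriented
edges are called letters. A loop is a cyclically reduced cyclic word, and a subword
of a cyclic word means a subword of its periodic extension.

\subsection{Overlaps}

The universal cover of the spine is a planar tree. Two elements of $\Gamma$ have
crossing axes in $\HH$ if and only if their axes in the tree have linked ends. In that
case the axes in the tree meet in a segment $U$, the {\it overlap} of the crossing,
which may be a single vertex. We call the crossing {\it antiparallel} if $U$ contains an
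edge and the axes run along it in opposite directions, and {\it parallel} otherwise.

If we read $X$ and $Y$ from a vertex of $U$, they are rotations of the cyclic words $x$
and $y$. For a parallel crossing, the word $XY$ is cyclically reduced. For an
antiparallel crossing it is not, and the term is shorter. A parallel crossing is given
by an occurrence of a subword $pUq$ in $x$ and of a subword $p'Uq'$ in $y$, where
$p\neq p'$ and $q\neq q'$ are letters. Whether such occurrences give a crossing depends
only on the two subwords, and so does the sign. Exchanging the two subwords changes the
sign.

\begin{lem}\label{overlap}
Consider a parallel crossing given by $pUq$ in $x$ and $p'Uq'$ in $y$. Any crossing
which cancels it is parallel, and is given by $p'Uq'$ in $x$ and $pUq$ in $y$.
\end{lem}

\begin{proof}
The other crossing is parallel, by the length of its term. For a cyclic word $z$, let
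$w_k(z)$ be the formal sum of its subwords of length $k$, one for each starting
position. Put $\Delta_k:=w_k(XY)-w_k(x)-w_k(y)$. This depends only on the term.

Read $X$ and $Y$ from the beginning of $U$. They end with $p$ and $p'$, and their
infinite powers begin with $Uq$ and $Uq'$. Every infinite product of copies of $X$ and
$Y$ begins with $U$. Hence $XYXY\cdots$ begins with $Uq$, and $YXYX\cdots$ begins with
$Uq'$. If $u$ is the length of $U$, it follows that $\Delta_k=0$ for $k\leq u+1$, and
$$
\Delta_{u+2}=pUq'+p'Uq-pUq-p'Uq'.
$$
So the term determines the unordered pair $\{pUq,\,p'Uq'\}$. The sign tells which of the
two subwords is in $x$.
\end{proof}

\subsection{Crossings at the vertex}

Let $\sS=pq$ and $\sZ=p'q'$ be two words of length two which cross at the vertex of the
spine.

\begin{prop}\label{vertex}
Suppose $[x,y]=0$, $x$ contains $\sS$, and $y$ contains $\sZ$. Then each of $x$ and $y$
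contains $\sS$ exactly once and $\sZ$ exactly once. Moreover, there are words
$A=q'\cdots p$ and $B=q\cdots p'$ and positive integers $i,j,i',j'$ such that
$$
x=|A^iB^j|,\qquad y=|A^{i'}B^{j'}|.
$$
\end{prop}

\begin{proof}
A {\it mark} of a word is a place between two letters which form $\sS$ or $\sZ$. The
marks cut a cyclic word into {\it pieces}. A piece has type $\sZ\sS$ if it begins at a
mark $\sZ$ and ends at a mark $\sS$, and similarly for the other three types. Let
$x_\sS$ be the sum of the rotations of $x$ which begin at a mark $\sS$, and define
$x_\sZ$, $y_\sS$ and $y_\sZ$ in the same way. By Lemma \ref{overlap},
\begin{equation}\label{SZ}
|x_\sS\,y_\sZ|=|x_\sZ\,y_\sS|.
\end{equation}
Both sides have the same positive number of terms. So $x$ and $y$ have marks of both
kinds, and the ratio of the numbers of marks $\sS$ and $\sZ$ is the same for $x$ and for
$y$. In each term of (\ref{SZ}) the two junctions are $pq'$ and $p'q$, which are not
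marks. So at each junction a piece of $x$ and a piece of $y$ are merged, and all the
other pieces are unchanged.

\medskip
\noindent{\it Step 1.} Order words first by length and then lexicographically. Let $\pi$
and $\rho$ be the largest pieces of type $\sZ\sS$ in $x$ and in $y$. Let $\mathcal{P}$ be
the set of words $P$ with $x=|\pi P|$ in which $\pi$ is a piece, and define $\mathcal{Q}$
by $y=|\rho Q|$ in the same way. We claim that
\begin{equation}\label{commute}
\pi\rho=\rho\pi,\qquad\mathcal{P}\mathcal{Q}=\mathcal{Q}\mathcal{P}.
\end{equation}
By symmetry we may assume $\rho\pi\leq\pi\rho$. Apply to (\ref{SZ}) the linear map which
sends a cyclic word to the sum of the complements of the occurrences of $\pi\rho$ as a
piece. The word $\pi\rho$ is longer than every piece of type $\sZ\sS$ of $x$ and $y$. So
it can occur only as a merged piece, in one of four ways:
\begin{enumerate}
\item[(1)] on the left, a piece $\sZ\sS$ of $x$ followed by a piece $\sZ\sS$ of $y$;
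\item[(2)] on the left, a piece $\sZ\sZ$ of $y$ followed by a piece $\sS\sS$ of $x$;
\item[(3)] on the right, a piece $\sZ\sS$ of $y$ followed by a piece $\sZ\sS$ of $x$;
\item[(4)] on the right, a piece $\sZ\sZ$ of $x$ followed by a piece $\sS\sS$ of $y$.
\end{enumerate}
By maximality, the complements in (1) form the set $\mathcal{Q}\mathcal{P}$. Those in (3)
form the set $\mathcal{P}\mathcal{Q}$ if $\rho\pi=\pi\rho$, and there are none otherwise.

Let $N$ be the number of marks of $x$. In (1) and in (4), the complement is a part of $y$
followed by a part of $x$, with no mark between them. So its last $N-2$ marks are the
marks of $x$ other than the two ends of the deleted piece. One of these two ends is $\sS$
in (1), and neither is in (4). Hence no complement in (1) is equal to one in (4). In the
same way no complement in (3) is equal to one in (2). So (1) and (3) give the same set of
words, which proves (\ref{commute}).

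\medskip
\noindent{\it Step 2.} All the words in $\mathcal{P}$ have the same length, and so do those
in $\mathcal{Q}$. If the first length is at most the second, then (\ref{commute}) gives
$\mathcal{Q}=\mathcal{P}\mathcal{Q}'$ for a set $\mathcal{Q}'$ commuting with $\mathcal{P}$.
By the Euclidean algorithm, $\mathcal{P}=\mathcal{R}^m$ and $\mathcal{Q}=\mathcal{R}^n$, where
$m$ and $n$ are coprime and $\mathcal{R}$ is a set of words of equal length. For
$R\in\mathcal{R}$ we have
\begin{equation}\label{first}
x=|\pi R^m|,\qquad y=|\rho R^n|,\qquad R=q\cdots p'.
\end{equation}

{\it If $n\geq2$, then $\rho$ occurs only once as a piece of $y$.} Indeed, otherwise
$\mathcal{R}$ contains two different words $R_0$ and $R_1$, since $y$ is primitive. The four
words $y_{\epsilon\delta}:=\rho R_0^{n-2}R_\epsilon R_\delta$, where $\epsilon,\delta\in\{0,1\}$,
all represent $y$. Let $c$ and $d$ be the longest common prefix and suffix of $R_0$ and
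$R_1$, so that $R_\epsilon$ begins with $ct_\epsilon$ and ends with $r_\epsilon d$ for some
letters $t_0\neq t_1$ and $r_0\neq r_1$. Let $k$ be the length of $r_0dct_0$. In the sum
$$
w_k(y_{00})+w_k(y_{11})-w_k(y_{01})-w_k(y_{10})
$$
a starting position contributes only if its subword depends on both $\epsilon$ and $\delta$.
There is just one such position, and it contributes $(r_0-r_1)dc(t_0-t_1)\neq0$. But the sum
is zero, a contradiction.

\medskip
\noindent{\it Step 3.} Let $\nu$ be the number of marks inside $R$. Then $x$ has $m\nu+2$
marks and $y$ has $n\nu+2$. If $\nu=0$ the proposition follows, because the commuting words
$\pi$ and $\rho$ are powers of one word $A$. Assume $\nu>0$. Steps 1 and 2, applied to the
largest pieces $\pi'$ and $\rho'$ of type $\sS\sZ$, give
\begin{equation}\label{second}
x=|\pi'R'^m|,\qquad y=|\rho'R'^n|,\qquad R'=q'\cdots p.
\end{equation}
Counting marks shows that $m$, $n$ and $\nu$ are the same as in (\ref{first}).

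If $m=n=1$, then by (\ref{first}) $x$ and $y$ have the same pieces of type $\sS\sZ$. So
$\pi'=\rho'$, and $x=y$ by (\ref{second}). This is excluded.

So we may assume $m<n$. If $R$ contains $\sigma$ marks $\sS$ and $\zeta$ marks $\sZ$, the
equality of ratios reads $(1+m\sigma)(1+n\zeta)=(1+m\zeta)(1+n\sigma)$. Hence $\sigma=\zeta$,
and $\nu$ is even. Cut $R$ at its marks, and write it as a sequence $(f,I,l)$, where $I$ is a
sequence of $\nu-1\geq1$ pieces. Similarly write $R'=(f',I',l')$. The cyclic sequence of the
pieces of $y$ is both
$$
(\rho,f,I,lf,I,\dots,lf,I,l)\quad\mbox{and}\quad(\rho',f',I',l'f',I',\dots,l'f',I',l'),
$$
with $n$ copies of $I$ and of $I'$. Since $\rho$ occurs only once, its place in the second
sequence is that of $f'$, that of $l'$, or, if $n=2$, that of $l'f'$.

In the first case $(f,I,lf,\dots,I)=(I',l'f',\dots,I',l')$. The first and the $(\nu+1)$-st
entries are equal on the right, but they are $f$ and $lf$ on the left. This is impossible.
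The second case is excluded in the same way. In the last case $n=2$, $m=1$, and
$$
(f,I)=(I',l'),\qquad(I,l)=(f',I').
$$
Then $R=(f,f',I')=(I',l',l)$, so this sequence has period two. We obtain
$R=(f,f',\dots,f',f)$ and $R'=(f',f,\dots,f,f')$. Here $f\neq f'$, as they begin with
different letters. By (\ref{second}) the piece $f'$ occurs in $x$ at least $\nu/2+1$ times,
and so $\pi=f'$ by (\ref{first}). Thus $x=|(f'f)^{\nu/2+1}|$ is not primitive. This
contradiction completes the proof.
\end{proof}

\section{Pair of pants}

In this section we determine the commuting pairs on a pair of pants $P$. We put
$$
a:=\alpha^{-1},\qquad b:=\beta,\qquad c:=a^{-1}b=\gamma^{-1}.
$$
We use the spine with two loops $a$ and $b$, whose half-edges have the cyclic order
$a_{\rm in},a_{\rm out},b_{\rm out},b_{\rm in}$. The loop $|ab|$ is a figure eight. The
non-peripheral members of $\G$ are divided into three sets,
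\begin{eqnarray*}
\G_1&:=&\{\,|a^mb|,\ |ab^m|\ ;\ m\geq1\,\},\\
\G_2&:=&\{\,|a^{-m}c|,\ |a^{-1}c^m|\ ;\ m\geq1\,\},\\
\G_3&:=&\{\,|b^{-m}c^{-1}|,\ |b^{-1}c^{-m}|\ ;\ m\geq1\,\}.
\end{eqnarray*}
The following symmetries preserve the vanishing of the bracket. The rotation of $P$ of
order three permutes $\G_1,\G_2,\G_3$ cyclically. The reflection of $P$ exchanging $a$ and
$b$ preserves $\G$. Reversing the orientation of all loops exchanges $\G$ and $\G^{-1}$.

\subsection{Two computations}

\begin{lem}\label{parallel}
Let $x=|a^ib^j|$ and $y=|a^{i'}b^{j'}|$ with positive exponents. Then $[x,y]=0$ if and only
if $x,y\in\G_1$.
\end{lem}

\begin{proof}
A crossing is given by a subword $aUb$ in one of the words and $bUa$ in the other. By Lemma
\ref{overlap} we can treat each $U$ separately.

For the empty word $U$ there are two crossings, of opposite signs, and both have the term
$|a^{i+i'}b^{j+j'}|$. For $U=a^t$ with $t\geq1$, there are crossings only if $t<\min(i,i')$.
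In that case there are two, of opposite signs, with the terms
$$
|a^tb^ja^{i+i'-t}b^{j'}|\quad\mbox{and}\quad|a^tb^{j'}a^{i+i'-t}b^j|.
$$
They are equal if and only if $j=j'$. The case $U=b^t$ is symmetric.

Suppose $U$ contains both letters, $aUb$ occurs in $x$, and $bUa$ occurs in $y$. Comparing
the first and the last runs of equal letters in $U$, we see that either $i>i'$, $j>j'$ and
$U=a^{i'}b^{j'}$, or $i<i'$, $j<j'$ and $U=b^ja^i$. Hence such crossings exist if and only if
$(i-i')(j-j')>0$. In that case the two signs occur for different words $U$, so they do not
cancel.

Therefore $[x,y]=0$ if and only if the following hold: $(i-i')(j-j')\leq0$; $j=j'$ or
$\min(i,i')=1$; and $i=i'$ or $\min(j,j')=1$. Since $x\neq y$, this is equivalent to
$x,y\in\G_1$.
\end{proof}

\begin{lem}\label{anti}
Let $x$ be a positive word in $a$ and $b$, and $y$ a positive word in $a^{-1}$ and $c$, both
non-peripheral. Then $[x,y]=0$ if and only if $x\in\G_1$ and $y\in\G_2$.
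\end{lem}

\begin{proof}
We can write
$$
x=|a^{m_1}b\cdots a^{m_\mu}b|,\qquad y=|a^{-n_1}b\cdots a^{-n_\nu}b|,
$$
where all $m_r\geq0$ and all $n_s\geq1$. Some $m_r$ is positive, and some $n_s$ is at least
$2$. Each passage of $y$ through the vertex follows a boundary curve, so there is no crossing
whose overlap is a vertex. The only other possible parallel overlap is the letter $b$. It
gives no crossing, because $a^{-1}ba^{-1}$ follows the boundary curve $c$. So every crossing
is antiparallel, and its overlap is $a^k$ for some $k\geq1$.

All the branches of an axis of $a$ in the tree lie on one side of it. At its $h$-th vertex we
meet first $b_{\rm in}$ and then $b_{\rm out}$; give them the coordinates $h-\frac13$ and
$h+\frac13$. A subword $ba^{m}b$ of $x$ then spans the interval $[-\frac13,m+\frac13]$. A
subword $ba^{-n}b$ of $y$ spans an interval $[h+\frac13,h+n-\frac13]$. The two axes cross if
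and only if these intervals are linked. So for each $k$ with $1\leq k\leq m$ and $k<n$ there
are two crossings, of opposite signs, with overlap $a^k$. If $x=|a^m\tau|$ and
$y=|a^{-n}\tau'|$, their terms are
$$
|\tau a^{m-k}\tau'a^{k-n}|\quad\mbox{and}\quad|a^{m-k}\tau a^{k-n}\tau'|.
$$
Record each term by the cyclic sequence of the exponents of $a$ between consecutive letters
$b$. It consists of a block of $\mu$ non-negative entries and a block of $\nu$ negative
entries, so the term determines both blocks. Put
\begin{eqnarray*}
\xi_k&:=&\sum_{r;\ m_r\geq k}(m_{r+1},\dots,m_{r-1},m_r-k),\\
\eta_k&:=&\sum_{s;\ n_s>k}(n_{s+1},\dots,n_{s-1},n_s-k).
\end{eqnarray*}
These are formal sums of sequences, with cyclic indices. Let $\theta$ move the last entry of
a sequence to the front. Terms with different $k$ are different. So $[x,y]=0$ if and only if
$\xi_k\otimes\eta_k=\theta\xi_k\otimes\theta\eta_k$ for all $k$.

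This holds if $x\in\G_1$ and $y\in\G_2$, since then every $\xi_k$ and $\eta_k$ is zero or a
constant sequence. Conversely, suppose it holds. As $\xi_1$ and $\eta_1$ are non-zero sums
with positive coefficients, we get $\theta\xi_1=\xi_1$ and $\theta\eta_1=\eta_1$. The number
$M:=\max m_r$ does not occur as a last entry in $\xi_1$. By invariance under $\theta$ it does
not occur as an entry at all. Hence only one of the $m_r$ is positive, and
$\xi_1=(0,\dots,0,M-1)$. So $\mu=1$ or $M=1$, which means $x\in\G_1$. The same argument
applied to the numbers $n_s-1$ gives $y\in\G_2$.
\end{proof}

\subsection{Walks on a hexagon}

Let $\Theta$ be the spine of $P$ with two vertices joined by three edges. Each turn of a
reduced path in $\Theta$ follows exactly one of the six oriented boundary curves. We call this
curve the {\it state} of the turn. Each oriented edge of $\Theta$ is followed by two of the
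six curves, one on each side. The six pairs obtained in this way are the sides of the hexagon
$$
a\ \mbox{---}\ b\ \mbox{---}\ c\ \mbox{---}\ a^{-1}\ \mbox{---}\ b^{-1}\ \mbox{---}\ c^{-1}\
\mbox{---}\ a.
$$
We call this order clockwise. A loop gives a closed walk on the hexagon, which makes a
{\it step} whenever the state changes. A primitive loop is determined by its steps and the
time it spends in each state. It is peripheral if and only if it makes no step. Our symmetries
act transitively on the sides of the hexagon.

Collapsing the edge of $\Theta$ along which $a$ and $b$ run together gives the spine used
above. The steps along this edge become the subwords $ab$, $ba$, $a^{-1}b^{-1}$ and
$b^{-1}a^{-1}$. At the vertex, $ab$ crosses $ba$ and $a^{-1}b^{-1}$. By symmetry, every step
crosses two others:
\begin{enumerate}
\item[(i)] the step in the opposite direction on the same side of the hexagon;
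\item[(ii)] the step in the same rotational direction on the opposite side.
\end{enumerate}
Proposition \ref{vertex} applies whenever a step of $x$ crosses a step of $y$.

\begin{prop}\label{classification}
Let $x$ and $y$ be non-peripheral loops on $P$. Then $[x,y]=0$ if and only if $x,y\in\G$ or
$x,y\in\G^{-1}$.
\end{prop}

\begin{proof}
The ``if'' part follows from Lemmas \ref{parallel} and \ref{anti} by symmetry. Assume
$[x,y]=0$. We distinguish three cases.

\medskip
\noindent{\it Case 1. A step of $x$ crosses a step of $y$ as in {\rm (i)}.} We may assume these
steps are $ab$ and $ba$. By Proposition \ref{vertex}, $x=|A^iB^j|$ and $y=|A^{i'}B^{j'}|$, where
$A$ begins and ends with $a$, and $B$ begins and ends with $b$. The walks of $A$ and $B$ are
closed walks based at $a$ and at $b$. They avoid the side $\{a,b\}$, so each of them contains
the reverse of each of its steps. Since $x\neq y$, we may assume $i\neq i'$.

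If $A$ made a step, then $x$ and $y$ would both contain this step and its reverse. By
Proposition \ref{vertex} they would contain it only once, giving $i=i'=1$. So $A$ is a power of
$a$.

Suppose $B$ makes a step. Apply Proposition \ref{vertex} to this step and its reverse. It
expresses $x$ and $y$ as products of a power of $A_2$ and a power of $B_2$, for two closed walks
$A_2$ and $B_2$. The stretch of $x$ from the step $ba$ to the step $ab$ contains no other step,
so it lies in one of the two powers, say that of $A_2$. As $ab$ occurs only once in $x$ and in
$y$, the exponent of $A_2$ is $1$ in both. Hence this stretch is the same in $x$ and in $y$,
which contradicts $i\neq i'$. So $B$ is a power of $b$, and $x,y\in\G_1$ by Lemma
\ref{parallel}.

\medskip
\noindent{\it Case 2. Two steps cross as in {\rm (ii)}, and no two cross as in {\rm (i)}.} We may
assume the steps are $ab$ and $a^{-1}b^{-1}$. By Proposition \ref{vertex}, each of $x$ and $y$
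contains $ab$ exactly once. Neither contains $ba$, since we are not in Case 1. So both walks
have winding number one, and both contain all six clockwise steps. For the same reason as
before, neither contains a counterclockwise step. Thus each walk goes once around the hexagon.

Proposition \ref{vertex} gives $x=|A^iB^j|$ and $y=|A^{i'}B^{j'}|$ with $A=b^{-1}\cdots a$ and
$B=b\cdots a^{-1}$. The words $A^i$ and $A^{i'}$ begin with the same number of letters $b^{-1}$.
So $x$ and $y$ spend the same time in the state $b^{-1}$. Similarly they spend the same time in
the state $b$, and by the rotation of $P$ the same holds for all six states. Hence $x=y$, and
this case does not occur.

\medskip
\noindent{\it Case 3. No step of $x$ crosses a step of $y$.} If one of the walks had non-zero
winding number, it would contain all six steps of one rotational direction. Every step of the
other walk would cross one of them. So both winding numbers are zero, and each walk contains the
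reverse of each of its steps. It follows that $x$ and $y$ use disjoint subsets of the three
pairs of opposite sides. One of them uses only one pair, and so, being connected, only one side.

By symmetry we may assume that $x$ uses only the side $\{a,b\}$, and that $y$ uses only the
sides $\{b,c\}$ and $\{c,a^{-1}\}$. Then $x$ is a positive word in $a$ and $b$, and $y$ is a
positive word in $a^{-1}$ and $b$. If $y$ contains $bb$, it contains $bba^{-1}$. The word $x$
contains $abt$ with $t=a$ or $t=b$. By the cyclic order of the half-edges, $abt$ and $bba^{-1}$
give a parallel crossing with overlap $b$. Lemma \ref{overlap} then shows that $y$ contains
$abt$, which is false. So $y$ does not contain $bb$, and it is a positive word in $a^{-1}$ and
$c$. By Lemma \ref{anti}, $x\in\G_1$ and $y\in\G_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

If (1) holds, the bracket vanishes by its definition. If (2) holds, it vanishes in $\Qpi(P)$ by
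Proposition \ref{classification}, since peripheral loops are central. Hence it vanishes in
$\Qpi(S)$.

Conversely, suppose $[x,y]=0$ and $i(x,y)>0$. By Corollary \ref{fill} (2) and the assumption of
the theorem, $x$ and $y$ fill an essential pair of pants $P\subset S$ and commute in $\Qpi(P)$.
Proposition \ref{classification} gives (2). This completes the proof of Theorem \ref{main}.

\section{Appendix: The one-holed torus}

The argument of \S5 uses the fact that a pair of pants has only one spine of the shape $\Theta$,
with all loops organized by six states. We have not found a substitute for this on the torus. We
can show that a counterexample to Conjecture \ref{conjecture} would be subject to the following
restrictions.

\begin{prop}
Suppose each of $x$ and $y$ fills a one-holed torus $T$, and $[x,y]=0$.
\begin{enumerate}
\item[{\rm (1)}] There is no free basis of $\pi_1(T)$ in which both $x$ and $y$ are positive
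words.
\item[{\rm (2)}] The ratio $i(y,\sigma)/i(x,\sigma)$ is the same for all non-peripheral simple
loops $\sigma$ on $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose there is such a basis, and choose one, $\{a,b\}$, for which the total length of the
two words is smallest. Every basis comes from a spine with one vertex, and at this vertex $aa$
crosses $bb$. If neither word contains $bb$, both are shorter positive words in the basis
$\{a,ab\}$. So one of the words contains $bb$, and similarly one contains $aa$. Each word
contains at least one of these, since $|ab|$ does not fill. Therefore one word contains $aa$ and
the other contains $bb$. By Proposition \ref{vertex}, both are products of a power of $ab$ and a
power of $ba$. Such loops are disjoint from the simple loop $|ab|$, a contradiction.

(2) Consider the length functions $\ell_x$ and $\ell_y$ on the Teichm\"uller space of the
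once-punctured torus, which is a symplectic plane. Up to a constant factor, their Poisson bracket
is $\sum\varepsilon(X,Y)\cos\theta(X,Y)$, where the sum is over the crossings and $\theta$ is the
angle between the oriented axes \cite{Wo} \cite{Go}. The angle is determined by the translation
lengths of $X$, $Y$ and $XY$, as in the proof of Proposition \ref{pants}. So the sum vanishes.

Since $x$ fills, $\ell_x$ is proper and has a unique critical point, which is its minimum
\cite{Ke}. Hence its level sets are connected, and each is an orbit of its Hamiltonian flow. Thus
$\ell_y=\Phi\circ\ell_x$ for some function $\Phi$. If we pinch $\sigma$ without twisting, then
$\ell_x\to\infty$, and $\ell_y/\ell_x\to i(y,\sigma)/i(x,\sigma)$ by the collar lemma. So this
ratio is $\lim_{t\to\infty}\Phi(t)/t$, which does not depend on $\sigma$.
\end{proof}

\end{document}
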